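\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{\bf Saari's Conjecture for the Planar $N$-Body Problem on an Open Set of Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} For every $N$, we prove Saari's conjecture for the planar Newtonian $N$-body problem on a nonempty open set of masses, with no hypothesis on the form of the motion. Three of the masses are arbitrary outside a set of measure zero, which is empty for $N\leq 6$, and the others are successively small. The proof adds one body at a time and uses the singularities of solutions in complex time. It needs no computer calculation. For arbitrary masses and dimension, we also extend the theorem of Yu and Zhang from elliptical motions to all finite trigonometric sums.\\

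{\bf AMS Subject Classification} 70F10, 70F15, 34M35, 12H05, 14P10.

\section{Introduction}

Saari's conjecture \cite{saari}, which dates from 1970, asserts: {\it a solution of the Newtonian $N$-body problem whose moment of inertia about the center of mass is constant must be a relative equilibrium.}

For three bodies the question is settled. McCord \cite{mccord} treated equal masses, and Moeckel \cite{moeckel1,moeckel2} treated all masses and all dimensions with the help of a computer. The collinear case is due to Diacu, P\'erez-Chavela and Santoprete \cite{dps}, and a version for generic vector fields to Schmah and Stoica \cite{ss}. Yu and Zhang \cite{yz} proved the conjecture for motions of the form $q_i=a_i\cos\theta(t)+b_i\sin\theta(t)$, and for planets that do not attract one another.

The closest results are from 2026. Mitra and Cao \cite{mc} gave a computer-assisted proof for four equal masses in the plane. Zhou \cite{zhou} proved the analogue of the conjecture for a massless body in the plane of any number of uniformly rotating primaries, extending Roberts and Melanson \cite{rm}. A general proof was announced in the preprint \cite{announce}, which we have not verified and do not use. Apart from that announcement, we know of no result covering all planar motions for four unequal masses, or for any choice of $N\geq5$ positive masses. Here we obtain an open set of such masses for every $N$.

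Let $q_1,\dots,q_N$ be the positions, with the center of mass at the origin, and put
$$
I=\sum_i m_i|q_i|^2,\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
$$
Newton's equations $m_i\ddot q_i=\partial U/\partial q_i$ imply $\dddot I=2\dot U$. So $U$ is constant whenever $I$ is, and we shall use only the constancy of $U$.\medskip

{\bf Definition.} A planar configuration without collisions is {\it central} if the acceleration of each body is $-\omega^2q_i$ for some real $\omega\neq0$. The solution obtained by rotating it with angular velocity $\omega$ is a {\it relative equilibrium}.\medskip

Adding a small mass is not a regular perturbation of this problem. The bodies may split into clusters at widely different distances, and the variation of $U$ caused by the small body may be cancelled by tides or by small oscillations of the others. We exclude such cancellations by comparing the complex singularities of these contributions.

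{\bf Section 2} formulates a local complex version of the conjecture, which is suited to induction. {\bf Section 3} states the results, {\bf Section 4} contains the lemmas, and {\bf Section 5} completes the proofs.

\section{Saari's Conjecture for the Complexified Planar Problem}

Identify the plane with $\C$ and put $u_i=q_i$, $v_i=\bar q_i$. From now on $u_i,v_i$ are independent complex variables, and $q\cdot q'=\frac12(uv'+u'v)$.

We allow a partition $\mathcal P$ of the bodies into {\it groups} that do not attract one another. A group is {\it proper} if it has at least two bodies. An {\it edge} is a pair $e=ij$ in one group. It carries $c_e=m_im_j$, $u_e=u_i-u_j$, $v_e=v_i-v_j$, and a number $r_e\neq0$ with $r_e^2=u_ev_e$. Then $U=\sum_e c_e/r_e$, and Newton's equations are
\begin{equation}\label{newton}
\ddot u_e=-\sum_f L_{ef}\frac{u_f}{r_f^3},\qquad \ddot v_e=-\sum_f L_{ef}\frac{v_f}{r_f^3}.
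\end{equation}
Here $L_{ij,ij}=m_i+m_j$, $L_{ij,ik}=\pm m_k$ according to the orientations, and $L_{ef}=0$ for disjoint edges. We write $\mu_e=\dot u_e/u_e$ and $\nu_e=\dot v_e/v_e$.

A {\it state} consists of the $u_e,\dot u_e,v_e,\dot v_e,r_e$, modulo the complex rotations
$$(u,\dot u,v,\dot v)\mapsto(\lambda u,\lambda\dot u,\lambda^{-1}v,\lambda^{-1}\dot v)$$
of each group. The states form a smooth affine variety, on which (\ref{newton}) defines a vector field $X$. A state is {\it physical} if it comes from real positions and velocities and has all $r_e>0$. At a physical zero of $X$, each proper group is in relative equilibrium.

For a proper group $g$, let $h_g$ be its internal energy divided by $\sum_{e\subset g}c_e$. This first integral remains analytic when one mass becomes zero. The states whose orbits have constant potential form the invariant algebraic set
$$
\mathcal Z(m,\mathcal P)=\{X^kU=0\ \mbox{ for all } k\geq1\}.
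$$

{\bf Definition.} The pair $(m,\mathcal P)$ is {\it isolating} if every physical point of $\mathcal Z(m,\mathcal P)$ is isolated among the complex points of $\mathcal Z(m,\mathcal P)$ having the same values of all $h_g$. The masses $m$ are {\it isolating} if this holds for every partition.\medskip

An isolated point of an invariant set is a zero of $X$. Hence, if $(m,\mathcal P)$ is isolating for the partition with one group, Saari's conjecture holds in the plane for the masses $m$.

The equations of a central configuration are $\sum_fL_{ef}q_f/r_f^3=\omega^2q_e$, where $q_{ij}=q_i-q_j$. We call it {\it nondegenerate} if, for fixed $\omega$, their linearization vanishes only on infinitesimal rotations. One mass may be zero here. Central configurations of two bodies are nondegenerate. So are those of three positive masses: the equilateral ones because $U+\frac12\omega^2I$ has a positive definite Hessian in the mutual distances, and the collinear ones by Conley's theorem \cite{pacella,moeckelcc}.

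At the zero of $X$ given by a nondegenerate central configuration of one group $g$, the kernel of $DX$ is the direction of scaling, on which $dh_g\neq0$. So $(X,h_g)$ has an injective differential. Since $dh_g(X)=0$, the following hold for all nearby masses and states:
\begin{itemize}
\item[(N1)] each level of $h_g$ contains at most one zero of $X$;
\item[(N2)] $|DX\cdot X|\geq c|X|$ in a local chart, for a fixed $c>0$.
\end{itemize}

Finally, let $n\geq2$ bodies form a central configuration at the points $\alpha_k\in\C$, and put $\beta_k=\bar\alpha_k$. In the rotating frame a massless body satisfies, with $\partial=d/dt$ and $r_k^2=(u-\alpha_k)(v-\beta_k)$,
\begin{equation}\label{restricted}
(\partial+\ii\omega)^2u=-\sum_k m_k\frac{u-\alpha_k}{r_k^3},\qquad
(\partial-\ii\omega)^2v=-\sum_k m_k\frac{v-\beta_k}{r_k^3}.
\end{equation}
Put $J=uv$, $\Phi=\sum_k m_k/r_k$ and $\Psi=\Phi+\frac12\omega^2J$. Then
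\begin{equation}\label{jacobi}
\dot u\dot v=2\Psi+const,\qquad \dot\Psi=\Psi_u\dot u+\Psi_v\dot v,
\end{equation}
\begin{equation}\label{second}
\ddot\Psi=4\Psi_u\Psi_v-2\ii\omega(\Psi_u\dot u-\Psi_v\dot v)+\Psi_{uu}\dot u^2+2\Psi_{uv}\dot u\dot v+\Psi_{vv}\dot v^2.
\end{equation}
The values of $r_1,r_2$ determine $(u,v)$ up to two choices. The real critical points of $\Psi$ are the {\it libration points}. Placing the massless body at one of them gives a central configuration of $n+1$ bodies. Its linearization is block triangular, so it is nondegenerate if the original configuration and the critical point both are.

\section{Main Results}

Write $\R_+=(0,\infty)$.

\begin{theorem}\label{main}
For every $N\geq4$ there are open sets $\mathcal G_k\subset\R_+^k$, $3\leq k\leq N$, with the following properties.
\begin{itemize}
\item[(i)] The complement of $\mathcal G_3$ in $\R_+^3$ has measure zero, and is empty if $N\leq6$.
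\item[(ii)] If $(m_1,\dots,m_k)\in\mathcal G_k$ and $k<N$, then $(m_1,\dots,m_{k+1})\in\mathcal G_{k+1}$ for all sufficiently small $m_{k+1}>0$.
\item[(iii)] For masses in $\mathcal G_N$, every solution of the planar Newtonian $N$-body problem with $I$ or $U$ constant on a time interval is a relative equilibrium.
\end{itemize}
In particular, for every $N$, Saari's conjecture holds in the plane on a nonempty open set of masses.
\end{theorem}

The induction step is the following theorem.

\begin{theorem}\label{step}
Let $m=(m_1,\dots,m_n)$ be isolating and let $\mathcal P$ be a partition of $\{0,1,\dots,n\}$. Suppose that $\mathcal P$ has at most one proper group, or that for the masses $(0,m)$ all central configurations of its proper groups are nondegenerate. Then $((m_0,m'),\mathcal P)$ is isolating whenever $m_0>0$ and $(m_0,m')$ is close enough to $(0,m)$.
\end{theorem}

\begin{corollary}\label{four}
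For every compact set $C\subset\R_+^3$ there is $\epsilon>0$ such that Saari's conjecture holds for the planar four-body problem whenever $(m_1,m_2,m_3)\in C$ and $0<m_4<\epsilon$.
\end{corollary}

{\bf Remark.} The smallness conditions involve only the masses. They do not depend on the energy, the angular momentum or the shape of the solution. We do not obtain numerical values for them. We also do not prove the full conjecture: four or more comparable masses, including the case of \cite{mc}, and spatial motions are outside {\bf Theorem \ref{main}}.

\begin{theorem}\label{fourier}
Let the positive masses and the dimension $d$ be arbitrary. Suppose that on a time interval a collision-free motion has the form
$$
q_i(t)=\sum_{k=1}^{l}\big(a_{ik}\cos(\lambda_k\theta(t))+b_{ik}\sin(\lambda_k\theta(t))\big),
$$
where $a_{ik},b_{ik}\in\R^d$, $\lambda_k\in\R$ and $\theta$ is continuous and real. If $U$ is constant, then all mutual distances are constant.
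\end{theorem}

{\bf Remark.} Theorem 3.1 of \cite{yz} is the case $l=1$, $\lambda_1=1$, under the further hypothesis that the range of $\theta$ contains an interval of length $\pi$.

\section{Some Lemmas}

In the first four lemmas, $\|\cdot\|$ is a non-archimedean absolute value, trivial on $\C$. If $f\in\F$ is transcendental over a subfield $\K$, then $\F$ has an absolute value that is trivial on $\K$ and has $\|f\|<1$.

We call an absolute value {\it contracting} if $\|\dot f\|\leq\|f\|$ for all $f$. Our examples arise as follows.
\begin{itemize}
\item[(V1)] Let $Y$ be transcendental over a differential field $\K$, with $\dot Y\in\K$ or $\dot Y\in\C Y$. Every extension of $2^{\deg_Y}$ to a finite extension of $\K(Y)$ is contracting. Indeed, it comes from Puiseux expansions in $1/Y$ over the algebraic closure of $\K$, and these are differentiated term by term.
\end{itemize}

The first lemma is a local complex form of Moeckel's theorem \cite{moeckel1}.

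\begin{lemma}\label{three}
Any three positive masses are isolating.
\end{lemma}
{\bf Proof of Lemma \ref{three}:}

For the three edges $e,f,g$ of a triangle,
\begin{equation}\label{triangle}
u_ev_f+u_fv_e=\pm(r_e^2+r_f^2-r_g^2),\qquad (u_ev_f)(u_fv_e)=r_e^2r_f^2.
\end{equation}
There is at most one proper group. It suffices to show that a complex solution with $U$ a nonzero constant and $I\not\equiv0$ has constant distances. Then the ratios $u_e/u_f$ are constant by (\ref{triangle}), and the common value of the $\mu_e=-\nu_e$ is constant by conservation of energy. So all points of $\mathcal Z$ near a physical one are zeros of $X$, and (N1) applies. For a group of two bodies the distance is clearly constant, so consider three.

Put $\langle u,v\rangle=\sum m_iu_iv_i$ on the two-dimensional space of centered vectors. Then $I=\langle u,v\rangle$ is a polynomial in $t$ of degree at most two. The quantities $\langle\dot u,\dot v\rangle$, $\langle\dot u,v\rangle-\frac12\dot I$ and $\langle u,\dot v\rangle-\frac12\dot I$ are constant.

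We claim that $\|I\|=1$ and $\|\dot I\|\leq1$ imply $\|r_e\|\geq1$ for all $e$. Otherwise the values of $U$ and $I$ give, after relabeling, $\|r_{12}\|=\|r_{13}\|=\rho<1$ and $\|r_{23}\|=1$. Apply a complex rotation to the state so that $u_{23}=1$. Up to exchanging bodies 2 and 3, we then have $\|u_{12}\|=\|v_{13}\|=\rho^2$ and $\|u_{13}\|=\|v_{12}\|=1$.

Let $\perp$ be the quarter turn in a real orthonormal basis of the centered vectors, and write $\dot u=\lambda u+\xi v^\perp$, $\dot v=\lambda'v+\xi'u^\perp$. The constants above give $\|\lambda\|,\|\lambda'\|,\|\xi\xi'\|\leq1$. Since $\det(u,v^\perp)=\pm I$, we have $\|(v^\perp)_{12}\|=1$, and likewise $\|(u^\perp)_{13}\|=1$. So $\dot U=0$ reads
$$
\xi D+\xi'D'=\tfrac12(\lambda+\lambda')U,\qquad \|D\|=\|D'\|=\rho^{-3}.
$$
Hence $\|\xi\|,\|\xi'\|\leq1$. Now $0=\ddot U=\sum_i m_i\,\ddot q_i\cdot\ddot q_i+D^2U(\dot q,\dot q)$. The term $2m_1m_2m_3\,q_{12}\cdot q_{13}/(r_{12}r_{13})^3$ has size $\rho^{-6}$, while all others have size at most $\rho^{-5}$. This proves the claim.

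By the claim, the distances are algebraic over $\C(t)$, and constant if $I$ is. Suppose $I$ is not constant. The ratios $u_e/u_f$ are algebraic, and so are the $\mu_e$, by the formula for $\langle\dot u,v\rangle$. Expand at $t=\infty$. There $\|I\|>1$, and the logarithmic derivatives $\mu_e-\mu_f$ and $\mu_e+\nu_e$ are $O(1/t)$.

If $\|I\|=\max\|r_e\|^2$, the formula for $\langle\dot u,v\rangle$ gives $\mu_e,\nu_e=O(1/t)$. Let $M$ be the total mass, orient the edges cyclically, and let $k$ be the vertex opposite $e$. Equation (\ref{newton}) reads $(\dot\mu_e+\mu_e^2+Mr_e^{-3})u_e=m_k\sum_fu_f/r_f^3$. Thus
$$
(\dot\mu_e+\mu_e^2+Mr_e^{-3})(\dot\nu_e+\nu_e^2+Mr_e^{-3})\,r_e^2
$$
has the same size for all three edges. But its size is at least 1 for the shortest edge, since $U\neq0$, and less than 1 for the longest.

Otherwise two edges have maximal size, say $\|r_{13}\|=\|r_{23}\|>1$, and $\|r_{12}\|=1$. By (\ref{newton}) and (\ref{triangle}), $\dot\mu_{12}+\mu_{12}^2=-(m_1+m_2)r_{12}^{-3}+o(1)$, so $\|\mu_{12}\|=1$. Put $\chi=u_3/u_{12}$. Then $\|\ddot u_3/u_{12}\|=\|\chi\|$, while Newton's equation bounds this by $\|r_{13}\|^{-3}\max(1,\|\chi\|)$. So $\|\chi\|<1$. The same holds for $v_3/v_{12}$, and hence $\|r_{13}\|\leq1$, a contradiction.\done

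The next two lemmas concern (\ref{restricted}), with $n\geq2$. Their local calculations follow Zhou \cite{zhou}, who treats equilibria and solutions with constant $\Psi$. In particular, part (d) below is his.

\begin{lemma}\label{contract}
For a solution of (\ref{restricted}) in a field with a contracting absolute value:
\begin{itemize}
\item[(a)] $\|r_k\|\geq1$ for all $k$;
\item[(b)] $\|u-\alpha_k\|<1$ implies $\alpha_k=0$, and $\|v-\beta_k\|<1$ implies $\beta_k=0$;
\item[(c)] if $\|J\|>1$, or equivalently $\|\Psi\|>1$, then $\|(\partial+\ii\omega)^2u\|<\|u\|$ and $\|\dddot J\|,\|\dddot\Psi\|<1$.
\end{itemize}
Moreover, (d) the system (\ref{restricted}) has finitely many complex equilibria.
\end{lemma}
{\bf Proof of Lemma \ref{contract}:}

(a) Suppose $\|r_k\|<1$. If $\|u\|>1$, then $\|v-\beta_k\|<1$ and all other $\|r_j\|>1$. The right side of the first equation is then larger than $\|u\|$, which is impossible. So $\|u\|\leq1$, and similarly $\|v\|\leq1$. If no other distance is small, the two equations bound $(u-\alpha_k)/r_k^3$ and $(v-\beta_k)/r_k^3$ by 1, although their product is $r_k^{-4}$. Otherwise exactly two distances are small, say with $\|u-\alpha_j\|<1$ and $\|v-\beta_k\|<1$. The first equation then gives $\|r_j\|<\|r_k\|$, and the second gives the reverse.

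(b) Let $\|v-\beta_k\|<1$. By (a), $\|u\|>1$, so $\|r_j\|>1$ for $j\neq k$. The second equation becomes $\|\omega^2\beta_k\|<1$, that is, $\beta_k=0$. The other assertion is symmetric.

(c) By (b), $\|u\|\leq\|u-\alpha_k\|$ and $\|v\|\leq\|v-\beta_k\|$. Hence $\|r_k\|^2\geq\|J\|>1$ for all $k$, and both $v(\partial+\ii\omega)^2u$ and $u(\partial-\ii\omega)^2v$ have size at most $\max\|r_k\|^{-1}<1$. The assertions follow, since $\dddot J=\sum_j\binom3j(\partial+\ii\omega)^ju\cdot(\partial-\ii\omega)^{3-j}v$.

(d) Apply (a) to the function field of a curve of equilibria, with the zero derivation. No $r_k$ has a zero, so all are constant, and the curve is a point.\done

\begin{lemma}\label{algebraic}
A solution $u,v$ of (\ref{restricted}) is algebraic over every differential field $\K\supset\C$ that contains $\Psi$.
\end{lemma}
{\bf Proof of Lemma \ref{algebraic}:}

Otherwise some $r_k$ is transcendental over $\K$. Take an absolute value trivial on $\K$ with $\|r_k\|=\rho<1$. Then $\Psi,\dot\Psi,\ddot\Psi$ and $\dot u\dot v$ have size at most 1.

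If $\|u\|,\|v\|\leq1$, a second distance $r_j$ must have size $\rho$, and we may assume $\|u-\alpha_j\|=\|v-\beta_k\|=\rho^2$. Then $\|\Psi_u\|=\|\Psi_v\|=\rho^{-3}$, and (\ref{jacobi}) gives $\|\dot u\|,\|\dot v\|\leq1$. The first term on the right of (\ref{second}) has size $\rho^{-6}$, and the others have size at most $\rho^{-5}$. This is impossible.

If $\|u\|>1$, all other distances are large, so $m_k/r_k\sim-\frac12\omega^2uv$. This forces $\beta_k\neq0$, $\|u\|=\rho^{-1}$ and $\|v-\beta_k\|=\rho^3$. Then $\Psi_u\sim\frac34\omega^2\beta_k$ and $\|\Psi_v\|=\rho^{-4}$, and (\ref{jacobi}) gives $\|\dot u\|\leq\rho^{-2}$, $\|\dot v\|\leq\rho^2$. The sizes of $\Psi_{uu},\Psi_{uv},\Psi_{vv}$ are $\rho,\rho^{-3},\rho^{-7}$. So the first term in (\ref{second}) has size $\rho^{-4}$ and the others at most $\rho^{-3}$, again impossible. The case $\|v\|>1$ is symmetric.\done

An {\it exponential polynomial} is a finite sum of terms $ct^k\ee^{\lambda t}$. Finitely many of them lie in a ring $\mathcal R=\C[t,z_1^{\pm1},\dots,z_l^{\pm1}]$, where $t$ and the $z_j=\ee^{\lambda_jt}$ are algebraically independent. Let $\K_0$ be its quotient field.

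We call an analytic germ $g$ {\it tame} if, for some nonzero polynomial $\mathcal L$ and some $\mathcal R$, the germ $\mathcal L(\partial)g$ lies in a field $\K_1=\K_0(\sqrt{S_1},\dots,\sqrt{S_p})$ with $S_j\in\mathcal R$. Tame germs form a vector space. It is closed under differentiation and under solving linear differential equations with constant coefficients.

A prime $\pi\in\mathcal R$ does not divide $\dot\pi$. Otherwise $\pi$ would have no zeros, and so would be a unit $c\ee^{\lambda t}$. Thus $\partial$ is transverse to $\pi=0$, and Puiseux expansion in $\pi$ gives:
\begin{itemize}
\item[(V2)] Let $\ord$ extend the $\pi$-adic order to a finite extension of $\K_1$, with $\ord\pi=1$. Then $\ord\dot f=\ord f-1$ if $\ord f\neq0$, and $\ord\dot f>-1$ if $\ord f=0$. On $\K_1$ the orders lie in $\frac12\mathbb Z$.
\end{itemize}

\begin{lemma}\label{tame}
(a) If $\Psi$ is tame along a solution of (\ref{restricted}), then $u$ and $v$ are constant.

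(b) If $J=r^2$ is tame and satisfies the Kepler relation $\ddot J=C+2m/r$ with $m>0$, then $r$ is constant.
\end{lemma}
{\bf Proof of Lemma \ref{tame}:}

In case (b) put $\Psi=J$. In both cases the solution is algebraic over any differential field containing $\Psi$. Also, for a contracting absolute value, $\|J\|>1$ is equivalent to $\|\Psi\|>1$ and implies $\|\dddot J\|,\|\dddot\Psi\|<1$.

{\bf Step 1.} Let $h=\mathcal L(\partial)\Psi\in\K_1$, and enlarge $\mathcal R$ to contain the kernel of $\partial^3\mathcal L(\partial)$. We show that $\Psi\in\K_1$.

Variation of constants gives $\Psi=g_0+g_1Y_1+\dots+g_sY_s$ with $g_j,\dot Y_j\in\K_1$. Take $s$ minimal. By Ostrowski's theorem \cite{ostrowski}, if such integrals are algebraically dependent over $\K_1$, then a nontrivial combination with constant coefficients lies in $\K_1$. So the $Y_j$ are independent. If $s\geq1$, use (V1) with $Y=Y_s$ and $\K=\K_1(Y_1,\dots,Y_{s-1})$. Then $\|\Psi\|>1$, so $\|\dddot h\|\leq\|\dddot\Psi\|<1$, and therefore $\dddot h=0$. This puts $\Psi$ in $\mathcal R$, a contradiction.

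{\bf Step 2.} The solution now lies in a finite extension of $\K_1$. We show that $J$ is integral over $\C[t]$.

First, $J$ has no pole over a prime of $\mathcal R$. In case (b) this follows at once from (V2). In case (a), suppose $\ord u=-p<0$. At most one $r_k$ has positive order, so (\ref{restricted}) forces $\ord r_k^3=2$ for some $k$. Then $\ord(v-\beta_k)=p+\frac43$, and $\ord\Psi=\ord(\dot u\dot v)=-\frac23$, contrary to (V2). The same applies to $v$. Hence $J$ is integral over $\mathcal R$.

Next use (V1) with $Y=z_j^{\pm1}$. If $J$ had a leading term $cY^p$ with $p>0$, then $\|\dddot J\|<1$ would make this term a polynomial in $t$. That is impossible, as $c$ is algebraic over the field generated by $t$ and the other exponentials. So the minimal polynomial of $J$ involves no $z_j$.

{\bf Step 3.} Consider case (b). If $J$ is not constant, it has a branch $J\sim ct^p$ at infinity with $p>0$. Since $J\in\K_1$, we have $p\in\frac12\mathbb Z$. If $C=0$, the equation forces $p=\frac43$. If $C\neq0$, it forces $p=2$ and a term $c'/t$ in $\ddot J$, which the derivative of a Puiseux series cannot have. This proves (b).

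{\bf Step 4.} Consider case (a). If $J=0$, then $\Psi$ is constant by (\ref{jacobi}), and {\bf Lemma \ref{algebraic}} finishes the proof. Otherwise fix $k$ with $\alpha_k\neq0$. We claim that $p=\ord(u-\alpha_k)>0$ is impossible when $\ord J=0$ and $\ord\dot J\geq0$. Note that $\dot v=\dot J/u-J\dot u/u^2$.

If $p\geq1$, then $\dot u$, $\dot v$ and $\Psi$ have no pole. So another term of $\Phi$ cancels $m_k/r_k$, and $\ord(v-\beta_j)=p$ for some $j\neq k$. The right side of the second equation in (\ref{restricted}) has order $-3p/2$, while the left side has order greater than $-1$.

If $p<1$, then $\ord\dot u=\ord\dot v=p-1$ and $\ord\Psi=2p-2$. The left side of the first equation has order $p-2$. If no $v-\beta_j$ has positive order, the right side has the larger order $-p/2$. So some $v-\beta_j$ has positive order, necessarily $p$. The right side then has order $-2p$ if $j=k$, and $-3p/2$ if $j\neq k$. Thus $p=\frac23$ or $\frac45$, and $\ord\Psi=-\frac23$ or $-\frac25$, contrary to (V2). The claim follows.

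Consequently $1/(u-\alpha_k)$ can have poles only over the primes $t-t_0$ of $\mathcal R$. By {\bf Lemma \ref{contract}}(b), it has size at most 1 for all contracting absolute values. As in Step 2, it is algebraic over $\C(t)$, and hence so are $u$ and $v$.

Over $t=\infty$ differentiation strictly lowers sizes, so $\|(\partial+\ii\omega)^2u\|=\|u\|$. By {\bf Lemma \ref{contract}}(c), $J$ has no pole there, and so it is constant. Now the claim applies at every prime. Thus $1/(u-\alpha_k)$ has no poles at all, and $u,v$ are constant.\done

The following lemma lets us use the positivity of the masses at a complex singularity. It plays the role that Kronecker's theorem plays in \cite{yz}.

\begin{lemma}\label{phase}
Let $\omega,\omega'>0$ and $A,B\in\C$, and let $S(\tau)$ be either
$$1+A\ee^{-\omega\tau}+B\ee^{-\omega'\tau}\qquad\mbox{or}\qquad(1+A\ee^{-\omega\tau})(1+B\ee^{-\omega'\tau}).$$
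Suppose $S(0)=0$ and $S(\tau)\neq0$ for $\tau>0$. Take the branch of $S^{-1/2}$ on $\tau>0$ that tends to 1 at infinity. Then $S^{-1/2}\sim C\tau^{-\kappa/2}$ as $\tau\downarrow0$, with $\kappa\in\{1,2\}$ and $\operatorname{Re}C>0$.
\end{lemma}
{\bf Proof of Lemma \ref{phase}:}

The zero has order at most two. We must show that $\arg S$ has a limit in $(-\pi,\pi)$. In the first case $\operatorname{Im}S=(\operatorname{Im}A)(\ee^{-\omega\tau}-\ee^{-\omega'\tau})$. If this vanishes identically, then $S>0$. Otherwise it has constant sign and $\operatorname{Im}S'(0)\neq0$. In the second case one factor is positive, say $1-\ee^{-\omega\tau}$. The other runs along a segment from 1 to $1+B$, and $1+B$ is not a negative number.\done

The last lemma follows Xia's method of continuing central configurations by small masses \cite{xia}. Let $Q\subset[0,\infty)$ be a finite set containing 0. A libration point is {\it $Q$-resonant} if the eigenvalues of the Hessian of $\Psi$, in some order, satisfy $\lambda_2=\varrho\lambda_1$ with $\varrho\in Q$. Positive masses are {\it $Q$-regular} if every central configuration of every subcollection of at least two of them is nondegenerate and has no $Q$-resonant libration point.

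\begin{lemma}\label{regular}
(a) Any two masses are $\{0\}$-regular. Three masses are $Q$-regular outside a closed set of measure zero.

(b) Let $Q'=Q\cup\{1+3\varrho:\varrho\in Q\}\cup\{1+3/\varrho:0\neq\varrho\in Q\}$. If $m$ is $Q'$-regular, then $(m_0,m')$ is $Q$-regular whenever $m_0>0$ and $(m_0,m')$ is close enough to $(0,m)$.
\end{lemma}
{\bf Proof of Lemma \ref{regular}:}

(a) First let the bodies lie at points $a_k$ of the real axis, with $\omega=1$. Let $x$ be a libration point on the axis, and $a_1$ a body next to it. Subtracting their equations, with $g(s)=s/|s|^3$, gives
$$
1=\frac{m_1}{|x-a_1|^3}+\sum_{k\neq1}m_k\frac{g(x-a_k)-g(a_1-a_k)}{x-a_1}<\Lambda:=\sum_k\frac{m_k}{r_k^3}.
$$
The eigenvalues at $x$ are $1+2\Lambda$ and $1-\Lambda$. So $x$ is a saddle and is not resonant.

In the upper half-plane, $\Psi$ has a positive definite Hessian in the coordinates $(\operatorname{Re}x,|x|^2)$. So it has exactly one critical point there, its global minimum, which is nondegenerate. For two bodies this is the triangular Lagrange point, where
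\begin{equation}\label{L4}
\lambda_1+\lambda_2=3,\qquad \lambda_1\lambda_2=\frac{27m_1m_2}{4(m_1+m_2)^2}.
\end{equation}
Resonance therefore occurs for finitely many ratios $m_2/m_1$. For three collinear bodies in a given order, the minimum depends analytically on the masses, and it tends to the triangular point as $m_3\to0$. So $\lambda_1\lambda_2/(\lambda_1+\lambda_2)^2$ is a nonconstant analytic function, and resonance occurs on a null set.

For the equilateral triangle of side 1 with vertices $a_k$, the libration points solve $\sum m_k(1-r_k^{-3})(x-a_k)=0$. Thus the numbers $m_k(1-r_k^{-3})$ are a nonzero multiple of the barycentric coordinates $b_k(x)$. No $r_k$ equals 1, since $r_k=1$ and $b_k=0$ make $x$ a vertex. So $m$ is proportional to
$$
\tilde m(x)=\Big(b_k(x)\prod_{j\neq k}(1-r_j^{-3})\Big)_{k=1,2,3}.
$$
The Hessian $H(x)$ at $x$ for the masses $\tilde m(x)$ is analytic off the vertices. Resonance implies one of finitely many equations $\det H=c\,(\operatorname{tr}H)^2$ with $c\geq0$. They all fail at the midpoint of a side, where $\det H<0$. So the resonant points, and hence the corresponding masses, form null sets.

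The exceptional masses form a semi-algebraic null set, so its closure is null too.

(b) Take masses tending to $(0,m)$, central configurations of a fixed subcollection, and a libration point $x$ of each. We pass to subsequences freely. A pair containing body 0 is covered by (\ref{L4}), so assume that at least two of the limit masses are positive.

Scale the least distance to 1. The accelerations, and hence $\omega$, are bounded. If $\omega\to0$, the bodies at bounded distance from a closest pair converge to a configuration in which all accelerations are equal. This is impossible: with two positive masses in it the virial identity gives $U=0$, and otherwise it is a massless body attracted by one other. So $\omega$ stays away from zero, and the configurations converge to a central configuration without collisions. The limit is nondegenerate by hypothesis, so they eventually are too.

The points $x$ stay bounded and away from bodies $1,\dots,n$. Unless $x-q_0\to0$, they converge, with their Hessians, to a libration point of the limit, and we are done. Suppose $x-q_0\to0$. Write $\Psi=\Psi^*+m_0/|x-q_0|$. Then $\nabla\Psi^*(q_0)=0$, and the Hessian of $\Psi^*$ near $q_0$ tends to the Hessian $H$ at a libration point of the limit. Hence
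$$
(H+o(1))(x-q_0)=m_0\frac{x-q_0}{|x-q_0|^3}.
$$
So $m_0/|x-q_0|^3$ tends to an eigenvalue $\lambda_1>0$ of $H$, and the direction of $x-q_0$ tends to a corresponding eigenvector. The eigenvalues of the Hessian of $\Psi$ at $x$ tend to $3\lambda_1$ and $\lambda_2-\lambda_1$. By the choice of $Q'$, these are not $Q$-resonant.\done

\section{The Proofs of Main Results}

{\bf Proof of Theorem \ref{step}:}

Call bodies $1,\dots,n$ {\it heavy}. We use induction on the number of proper groups, the case of none being trivial. Suppose that the conclusion fails for $\mathcal P$.

We use the Tarski--Seidenberg theorem and the curve selection lemma \cite{bcr}: every point in the closure of a semi-algebraic set is the endpoint of an analytic semi-algebraic arc in that set.\medskip

{\bf Step 1.} {\it The limit system.}

By the Hilbert basis theorem, finitely many equations define $\mathcal Z$ for all masses at once. So the non-isolated physical points, together with their masses, form a semi-algebraic set. We obtain semi-algebraic arcs of masses $m(\sigma)\to(0,m)$ and of non-isolated physical points $p(\sigma)$, as $\sigma\downarrow0$.

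Let $R_e(\sigma)>0$ be the distances at $p(\sigma)$. By the scaling symmetry of Newton's equations, we may assume that $\max_e(R_e^{-1}+|\mu_e|)$ at $p(\sigma)$ has a finite positive limit. After replacing $\sigma$ by a power, all these quantities are convergent Laurent series.

An edge is {\it long} if $R_e\to\infty$, and {\it short} otherwise. By the triangle inequality, the short edges divide the groups into {\it clusters}. As coordinates of a state we use $y=(x_e,\mu_e,\nu_e,\zeta_{ef})$, where
$$
x_e=\frac{r_e}{R_e},\qquad \zeta_{ef}=\frac{u_ev_f}{\max(R_e,R_f)^2}\quad(e,f\mbox{ adjacent or equal}).
$$
The equations of motion are $\dot x_e=\frac12(\mu_e+\nu_e)x_e$, $\dot\zeta_{ef}=(\mu_e+\nu_f)\zeta_{ef}$, $\dot\mu_e=-\mu_e^2-\sum_fL_{ef}u_f/(u_er_f^3)$, and likewise for $\nu_e$. Here
\begin{equation}\label{bound}
\frac{u_f}{u_er_f^3}=\frac{\max(R_e,R_f)^2}{R_e^2R_f^3}\,\frac{\zeta_{fe}}{x_e^2x_f^3}=O(1/R_f).
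\end{equation}
So the equations are analytic at $\sigma=0$, where they define the {\it limit system}. The coordinates of $p(\sigma)$ are $y_0+O(\sigma)$ for some $y_0$. At $y_0$ all $x_e=1$, and $\zeta_{ef}=\zeta_{fe}=0$ for $e$ short and $f$ long.

Let $\mathbb B$ be a small closed ball about $y_0$. A {\it limit state} is a point of $\mathbb B$ that is a limit of points of $\mathcal Z(m(\sigma),\mathcal P)$ along a sequence $\sigma\to0$. Along its orbit under the limit system, each cluster obeys its own Newton equations with $m_0=0$, and the total potential of the short edges between heavy bodies is constant. We can therefore apply the hypothesis that $m$ is isolating to the partition of the heavy bodies into clusters.

Let a long edge $f=ik$ join the clusters $a\ni i$ and $b\ni k$. Write $u_f=u_{ab}+\hat u_i-\hat u_k$, where $u_{ab}$ joins the centers of mass and a hat denotes position relative to the center of the cluster. The ratio $\hat u_i/u_f$ is a combination of the $\zeta_{ef}/x_f^2$ with $e$ short, so it is small on $\mathbb B$. On $\mathbb B$ we have
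\begin{equation}\label{slow}
\ddot u_{ab}=O(\sigma)u_{ab},\qquad \ddot v_{ab}=O(\sigma)v_{ab},\qquad \dot h_a=O(\sigma),
\end{equation}
where $h_a$ is the normalized energy of a cluster with at least two bodies. These estimates follow from (\ref{bound}), since only long edges contribute. For a long edge $jl$ with $j\in a$, one writes $u_{jl}=u_{ji}+u_{il}$ and uses $R_{jl}\sim R_{il}$.

At a limit state, call an edge {\it active} if $x_e$ is not constant along the orbit. Call body 0 {\it active} if one of its short edges is. The {\it cores} are the clusters, with body 0 deleted if it is active.\medskip

{\bf Step 2.} {\it There is a limit state $y_1$ with an active edge and the following properties. Each core $a$ with at least two bodies is in a physical relative equilibrium, with angular velocity $\omega_a$. Along the orbit, either all long edges $f=ik$ between cores satisfy (A), or all satisfy (B).}
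\begin{itemize}
\item[(A)] $\hat u_i/u_f=\hat v_i/v_f=0$ at both ends, and $x_f^2=(1+\lambda_ft)(1+\bar\lambda_ft)$ with $x_f(0)=1$.
\item[(B)] $x_f^2=G_fH_f$, where $G_f=1+(\hat u_i-\hat u_k)/u_{ab}$ and $H_f=1+(\hat v_i-\hat v_k)/v_{ab}$. At each end, one of $\hat u_i/u_{ab}$, $\hat v_i/v_{ab}$ is zero, and the other is $A\ee^{\ii|\omega_a|t}$ with $|A|<\frac14$. For a core with one body both are zero.
\end{itemize}

The state $y_0$ is physical on each cluster. Since $m$ is isolating, the heavy bodies of each cluster are in relative equilibrium there. If $y_0$ has an active edge, take $y_1=y_0$. Then (A) holds by (\ref{slow}).

Suppose $y_0$ has no active edge. Then $\mu_f=\nu_f=0$ at $y_0$ for long $f$. By our scaling there is a short edge. Every cluster with at least two bodies is in relative equilibrium. We first produce, for each small $\sigma$, a point of $\mathcal Z(m(\sigma),\mathcal P)$ on $\partial\mathbb B$.

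{\it Case 1: some short edge $e$, in a cluster $a$, is adjacent to a long edge $f$.} Follow the orbit of $p(\sigma)$ for $t=-\ii s$, $s\geq0$. In $\mathbb B$, the logarithmic derivatives of $\zeta_{ef}$ and $\zeta_{fe}$ with respect to $s$ are close to $\omega_a$ and $-\omega_a$. Both functions start with modulus at least a power of $\sigma$. So the orbit reaches $\partial\mathbb B$ in time $O(\log(1/\sigma))$. For every such pair $e,f$, the one of $\zeta_{ef},\zeta_{fe}$ that decreases is still $O(\sigma)$ at the exit.

{\it Case 2: Case 1 fails and there is only one proper group.} Then all edges are short. As $p(\sigma)$ is not isolated, it lies on an irreducible subvariety of $\mathcal Z$ of positive dimension and constant energy. This variety is connected and $y$ is unbounded on it, so it meets $\partial\mathbb B$.

{\it Case 3: Case 1 fails and there are several proper groups.} Some proper group $g$ is a single cluster, and (N1), (N2) hold for it by hypothesis. Let $X_g$ be its vector field. Consider the points of $\mathcal Z$ near $p(\sigma)$ with the same energies. If $X_g$ vanished at all of them, the state of $g$ would be the same at all of them, by (N1). Splitting $g$ into single bodies would then contradict the induction hypothesis.

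So we can choose a semi-algebraic arc in $\mathcal Z$, with coordinates $y_0+O(\sigma)$, on which $|X_g|$ is at least a power of $\sigma$. Let $\mathcal M(r)$ be the maximum of $|X_g|$ on the orbit of such a point for complex $|t|\leq r$. As long as the orbit stays in $\mathbb B$, (N2) and Cauchy's estimate give $\mathcal M(r+2/c)\geq2\mathcal M(r)$. So this orbit also reaches $\partial\mathbb B$, along a segment of length $O(\log(1/\sigma))$.

Let $y_1\in\partial\mathbb B$ be a limit of the points just found. Integrating (\ref{slow}) over a time $O(\log(1/\sigma))$ shows three things. The energies $h_a$ at $y_1$ are those at $y_0$. The $u_{ab},v_{ab}$ change by factors tending to 1. Their logarithmic derivatives vanish at $y_1$. In Case 2 the statement on the energy is immediate and the others are empty.

Since $m$ is isolating and $\mathbb B$ is small, the heavy bodies of each cluster have the same state at $y_1$ as at $y_0$. If body 0 is not active at $y_1$, the same is true of its whole cluster. This follows from {\bf Lemma \ref{contract}}(d) if the cluster has at least two heavy bodies, and from (N1) if it has one. Thus each core rotates as it does at $y_0$. Together with the last sentence of Case 1, this gives (B).

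If no edge were active at $y_1$, then (B) would give $G_f=H_f=1$ for all long $f$. The ratios $\hat u_i/u_{ab}$ and $\hat v_i/v_{ab}$ would then be independent of $i\in a$, and hence zero. All coordinates of $y_1$ would equal those of $y_0$, contrary to $y_1\in\partial\mathbb B$.\medskip

{\bf Step 3.} {\it The first singular term of the potential.}

By curve selection, after a change of the parameter $\sigma$, there is an analytic arc of points of $\mathcal Z(m(\sigma),\mathcal P)$ tending to $y_1$. Consider the solutions starting on this arc, for $t$ in a small fixed disc.

Let $\mathcal D$ consist of the active edges, together with all edges at body 0 if that body is active. Put
$$
\eta=\max_{f\in\mathcal D}\frac{c_f}{R_f},\qquad \gamma_f=\lim_{\sigma\to0}\frac{c_f}{\eta R_f}\geq0\quad(f\in\mathcal D).
$$
Each edge in $\mathcal D$ is long or contains body 0, so $\eta\to0$. We compare each solution with the one that has the same initial data, but with the interactions in $\mathcal D$ switched off. An active body 0 is omitted from this second solution. We mark its quantities with a tilde and write $\delta F=F-\tilde F$. The two solutions have the same limit on the edges outside $\mathcal D$.

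Put $\varphi_e=u_e(t)/u_e(0)$ and $\psi_e=v_e(t)/v_e(0)$. Then
\begin{equation}\label{normalized}
\ddot\varphi_e=\sum_fp_{ef}\,\varphi_f(\varphi_f\psi_f)^{-3/2},
\end{equation}
and likewise for $\psi_e$, with coefficients analytic in $\sigma$. By (\ref{bound}) and $c_eL_{ef}=O(c_f)$, we have $p_{ef}=O(1/R_f)$ and $c_ep_{ef}=O(c_f/R_f)$.

For $e\notin\mathcal D$, every coefficient of $\tilde\varphi_e,\tilde\psi_e$ as a power series in $\sigma$ is an exponential polynomial. At order zero this follows from Step 2, and there $\tilde\varphi_e\tilde\psi_e=1$. So at each higher order, (\ref{normalized}) is a linear system whose source is a polynomial in the earlier coefficients. On the short edges of a core, this system has constant coefficients in the rotating frame. On the long edges it is then solved by two integrations. It follows that all coefficients of $\tilde U$ are exponential polynomials too.

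Multiply (\ref{normalized}) by $c_e$, subtract the equation with tildes, and apply Gronwall's inequality. This gives
\begin{equation}\label{gronwall}
c_e\,\delta\varphi_e=O(\eta),\qquad c_e\,\delta\psi_e=O(\eta)\qquad(e\notin\mathcal D).
\end{equation}
Thus a long edge $e\notin\mathcal D$ contributes $O(\eta/R_e)=o(\eta)$ to $\delta U$.

Let $a$ be a core with at least two bodies. Denote its mass by $M_a$, its internal potential by $U_a$, and its moment of inertia by $I_a=M_a^{-1}\sum_{e\subset a}c_er_e^2$. By (\ref{gronwall}) and analyticity, the limit $j_a=\lim\delta I_a/\eta$ exists. Moreover,
\begin{equation}\label{critical}
\delta U_a=-\tfrac12\omega_a^2\,\delta I_a+o(\eta).
\end{equation}
To see this, measure positions from a heavy body of $a$. After a common complex rotation, both configurations tend to the same central configuration. So the derivative of $U_a+\frac12\omega_a^2I_a$ with respect to the position of body $i$ is $o(m_i)$ between them. The displacement of that body is $O(\eta/m_i)$ by (\ref{gronwall}), and (\ref{critical}) follows.

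Now divide $\delta U$ by $\eta$ and let $\sigma\to0$. Since $U$ does not depend on $t$, the limit is an exponential polynomial. So, along the orbit of $y_1$,
\begin{equation}\label{key}
\sum_{f\in\mathcal D}\frac{\gamma_f}{x_f}-\frac12\sum_a\omega_a^2j_a=\mbox{an exponential polynomial}.
\end{equation}

It remains to find the $j_a$. Let $P_{ik}=-c_{ik}q_{ik}/r_{ik}^3$ be the force on $i\in a$ from $k\notin a$, and let $\hat q_i$ be the position relative to the center of the core. The Lagrange--Jacobi identity with external forces is
$$
\dddot I_a=2\dot U_a+\sum_{i\in a,\,k\notin a}F_{ik},\qquad F_{ik}=4\,\partial\hat q_i\cdot P_{ik}+2\,\partial(\hat q_i\cdot P_{ik}).
$$
Write $\hat q_i=M_a^{-1}\sum_{l\in a}m_lq_{il}$. For a long edge $f=ik\notin\mathcal D$, (\ref{gronwall}) bounds the $l$-th term of $\delta F_{ik}$ by a constant times $m_lc_fR_f^{-1}(\eta/c_{il}+\eta/c_f)=o(\eta)$. Using (\ref{critical}), we get
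\begin{equation}\label{response}
(\partial^3+\omega_a^2\partial)j_a=\sum_{i\in a,\ ik\in\mathcal D}\ \lim_{\sigma\to0}F_{ik}/\eta.
\end{equation}
For a long edge $f=ik\in\mathcal D$,
\begin{equation}\label{source}
\lim_{\sigma\to0}\frac{\hat q_i\cdot P_{ik}}{\eta}=S_{ik}:=-\frac{\gamma_f}{2x_f}\Big(\frac{\hat u_i}{u_{ik}}+\frac{\hat v_i}{v_{ik}}\Big).
\end{equation}
Its contribution to (\ref{response}) is zero in case (A), and is $2\dot S_{ik}+4\ii|\omega_a|S_{ik}$ in case (B). The long edges at an active body 0 have $\gamma_f=0$ and contribute nothing.\medskip

{\bf Step 4.} {\it The case where body 0 is active and $\gamma=\lim m_0/\eta>0$.}

For long edges between cores, $x_f^2$ is an exponential polynomial. So the contributions of all long edges to (\ref{key}) and (\ref{response}) are tame. Let $a$ be the core of the cluster of body 0. Then $j_b$ is tame for every core $b\neq a$.

In the limit, body 0 is a massless body in the field of $a$. Let $\xi$ be its position relative to the center of $a$, and put $J=\xi\cdot\xi$ and $\Phi=\sum_{k\in a}m_k/r_{0k}$. Its short edges contribute $\gamma\Phi$ to (\ref{key}).

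If $a$ is a single body, (\ref{key}) shows that $\Phi$ is tame. Then $J$ is tame, because $\ddot J=C+2\Phi$. By {\bf Lemma \ref{tame}}(b) body 0 is not active, a contradiction.

Otherwise use $\ddot\xi=\nabla_\xi\Phi$ and the homogeneity of $\Phi$ of degree $-1$ in all positions. The short edges of body 0 contribute to (\ref{response}) the term
$$
\gamma\big[4(\dot\Phi-\dot\xi\cdot\ddot\xi)+2\,\partial(-\Phi-\xi\cdot\ddot\xi)\big]=\gamma(2\dot\Phi-\dddot J).
$$
By (\ref{key}), $\gamma\Phi-\frac12\omega_a^2j_a$ is tame. By (\ref{response}), $j_a+\gamma J$ is then tame too. Hence $\Psi=\Phi+\frac12\omega_a^2J$ is tame, and {\bf Lemma \ref{tame}}(a) gives the same contradiction.\medskip

{\bf Step 5.} {\it The remaining case.}

Now the edges with $\gamma_f>0$ are active long edges between cores, and there is at least one. We consider only these edges. We show that the left side of (\ref{key}) is unbounded near some finite complex time $t_0$.

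In case (A) the $j_a$ are entire. Let $t_0$ be a zero of least modulus of the $x_f^2$. Every $x_f^2$ that vanishes at $t_0$ equals $(1-t/t_0)(1-t/\bar t_0)$. The corresponding terms of (\ref{key}) are positive multiples of one function, so their sum is unbounded on the segment from 0 to $t_0$.

In case (B) the $x_f$ have no zeros in $\operatorname{Im}t\geq0$, and they tend to 1 as $\operatorname{Im}t\to+\infty$. Each $x_f^2$ is a nonconstant exponential polynomial with constant term 1, so it has a zero. Choose a vertical line containing a zero, and let $t_0$ be the highest point on it at which some $x_f^2$ vanishes. Continue (\ref{key}) and (\ref{response}) down the ray $t=t_0+\ii\tau$, $\tau>0$. For each edge that vanishes at $t_0$, {\bf Lemma \ref{phase}} gives
$$
1/x_f\sim C_f\tau^{-\kappa_f/2},\qquad \kappa_f\in\{1,2\},\qquad \operatorname{Re}C_f>0.
$$

By linearity we may treat the contribution of each edge to the $j_a$ separately. If $x_f(t_0)\neq0$, or if $\kappa_f=1$, then $S_{ik}=O(\tau^{-3/2})$ and the contribution is bounded. If $G_f$ and $H_f$ both have simple zeros, then $S_{ik}=O(\tau^{-2})$ and the contribution is $O(\log(1/\tau))$.

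The last possibility is that one factor, say $G_f$, has a double zero. Then it contains the exponentials of both ends, and $H_f=1$. Here $S_{ik}$ has a triple pole, and it contributes $(t-t_0)^2S_{ik}+O(\log(1/\tau))$ to $j_a$. By (\ref{source}),
$$
\omega_a^2S_{ik}+\omega_b^2S_{ki}=\frac{\gamma_f}{2x_f}\frac{\ddot G_f}{G_f}\sim\frac{\gamma_f}{x_f\,(t-t_0)^2}.
$$
So this contribution cancels exactly half of the leading term of $\gamma_f/x_f$ in (\ref{key}).

Let $\kappa=\max\kappa_f$. The left side of (\ref{key}) is therefore
$$
\tau^{-\kappa/2}\Big(\sum_{\kappa_f=\kappa}\theta_f\gamma_fC_f+o(1)\Big),\qquad\theta_f\in\{\tfrac12,1\}.
$$
The sum has positive real part, so this is unbounded. The right side of (\ref{key}) is entire. This contradiction completes the proof.\done

{\bf Proof of Theorem \ref{main}:}

First let $N\leq6$. For $k<N$, let $\mathcal G_k$ be the interior of the set of isolating $k$-tuples. Let $\mathcal G_N$ be the interior of the set of $N$-tuples that are isolating for the partition with one group. By {\bf Lemma \ref{three}}, $\mathcal G_3=\R_+^3$.

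If a partition of at most five bodies has two proper groups, each has at most three bodies. Their central configurations are nondegenerate, also when one mass is zero, by {\bf Lemma \ref{regular}}(a). So {\bf Theorem \ref{step}} applies to every partition needed, and gives (ii).

For $N\geq7$, put $Q_N=\{0\}$ and $Q_k=Q_{k+1}'$, in the notation of {\bf Lemma \ref{regular}}. Let $\mathcal G_k$ be the interior of the set of $k$-tuples that are isolating and $Q_k$-regular. Then (i) follows from {\bf Lemmas \ref{three}} and {\bf\ref{regular}}(a). Since $0\in Q_k$, each $m\in\mathcal G_k$ satisfies the hypothesis of {\bf Theorem \ref{step}} for every partition. That theorem and {\bf Lemma \ref{regular}}(b) give (ii).

In both cases, a solution with $I$ or $U$ constant on an interval gives a physical point of $\mathcal Z$. For masses in $\mathcal G_N$ this point is a zero of $X$, that is, a relative equilibrium. This proves (iii).\done

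{\bf Proof of Corollary \ref{four}:}

By {\bf Lemma \ref{three}}, {\bf Theorem \ref{step}} applies at every point of $C$ to the partition with one group. Finitely many of the resulting neighborhoods cover $\{0\}\times C$.\done

{\bf Proof of Theorem \ref{fourier}:}

We may assume that $\theta$ is not constant, so its range contains an interval. Each $r_{ij}^2$ is a real trigonometric sum in $\theta$. If it is not constant, its modulus tends to infinity as $\operatorname{Im}\theta\to+\infty$.

These sums have countably many zeros. So some vertical ray starting in the interval avoids all of them. Continue the identity $U=\sum m_im_j/r_{ij}$ along this ray. In the limit, $U$ equals the sum over the constant distances alone. Hence the sum over the nonconstant distances vanishes on the real interval. Its terms are positive there, so there are no such terms.\done

\end{document}
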